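\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}

\title{Pinched Finsler metrics and Nakano positivity\\ of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip=6pt
\maketitle

\begin{abstract}
K.-R. Wu proved that an ample vector bundle $E$, or the bundle $E^*\otimes\det E$, is Kobayashi or Griffiths positive under four pinching conditions on tautological line bundles. For each condition and in every rank, we find the optimal pinching constant for Nakano positivity. In particular, Wu's hypothesis for Kobayashi positivity of $E$ already makes $E$ Nakano positive. We extend his two Finsler theorems to the endpoint of their range. We also construct Kobayashi positive bundles of rank two on $\PP^1\times\PP^1$ that have no Griffiths semipositive metric.
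\end{abstract}

\section{Introduction}

Let $X$ be a compact complex manifold and $E\to X$ a holomorphic vector bundle of rank $r\geq2$. We write $q:P(E^*)\to X$ and $p:P(E)\to X$ for the bundles of lines in $E^*$ and $E$. Four notions of positivity will be compared. The bundle $E$ is Nakano positive, or Griffiths positive, when some Hermitian metric on it has that property. It is Kobayashi positive when some strongly pseudoconvex Finsler metric on it has positive Kobayashi curvature. It is ample when $O_{P(E^*)}(1)$ is. One has
\begin{equation}\label{chain}
\text{Nakano positive}\Rightarrow\text{Griffiths positive}\Rightarrow\text{Kobayashi positive}\Rightarrow\text{ample};
\end{equation}
see \cite{FLW,Wu1} for the last arrow.

Griffiths \cite{Gri} and Kobayashi \cite{Kob} asked whether ampleness implies the positivity named after them. Over curves it does \cite{Ume,CF}, but both questions were answered negatively on surfaces in 2026. Ample bundles that are not Griffiths positive were found by Du and Xie \cite{DX} and in \cite{OAI}. Ample bundles that are not Kobayashi positive were found by Liu and Wan \cite{LW}. Some hypothesis beyond ampleness is therefore needed, and we study those introduced by Wu \cite{Wu2}.

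A metric $g$ on a tautological line bundle will be called \emph{admissible} if its curvature is positive along the fibers. It is then equivalent to a strongly pseudoconvex Finsler metric, whose Kobayashi curvature we denote by $\theta(g)$; see Subsection \ref{finsler}. In Theorems \ref{t1}--\ref{t3} we are given a positively curved metric $h$ on $O_{P(E^*)}(1)$ and a Hermitian metric $\Omega$ on $X$, not necessarily K\"ahler, such that
\begin{equation}\label{lower}
q^*\Omega\leq-\theta(h).
\end{equation}
According to \cite[Theorem 1]{Wu2}, the bundle $E^*\otimes\det E$ is Kobayashi positive if $O_{P(E^*)}(1)$ also has an admissible metric with $-\theta(g)\leq Mq^*\Omega$ for some $M<r$. We strengthen this as follows.

\begin{theorem}\label{t1}
Assume (\ref{lower}), and let $g$ be an admissible metric on $O_{P(E^*)}(1)$ with $-\theta(g)\leq Mq^*\Omega$ for a constant $M$.
\begin{enumerate}
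\item[(a)] If $M<2$, then $E^*\otimes\det E$ is Nakano positive. More generally, for an integer $1\leq k<r$, the bundle $E^*\otimes(\det E)^k$ is Nakano positive if
$$M<\frac{(k+1)(r-1)}{r-k}.$$
\item[(b)] If $M\leq r$, then $E^*\otimes\det E$ is Kobayashi positive.
\end{enumerate}
\end{theorem}

For $E$ itself, the second metric lives on $O_{P(E)}(1)\otimes p^*\det E$, which is the tautological line bundle of $P(E\otimes\det E^*)$. In \cite[Theorem 2]{Wu2} the bound $M<r$ yields Kobayashi positivity of $E$. Under the same hypothesis we reach the strongest property in (\ref{chain}).

\begin{theorem}\label{t2}
Assume (\ref{lower}), and let $g$ be an admissible metric on $O_{P(E)}(1)\otimes p^*\det E$ with $-\theta(g)\leq Mp^*\Omega$ for a constant $M$.
\begin{enumerate}
\item[(a)] If $M<r$, then $E$ is Nakano positive.
\item[(b)] If $M\leq r$, then $E$ is Kobayashi positive.
\end{enumerate}
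\end{theorem}

In case (a), Nakano's vanishing theorem gives $H^j(X,K_X\otimes E)=0$ for every $j\geq1$. Griffiths positivity would not suffice for this.

Hermitian metrics are obtained in \cite[Theorems 3 and 4]{Wu2} from a different inequality. There $g$ must come from a Hermitian metric $G$, the metric $\mu$ below is $\det G$, the range is $M<r$, and the conclusion is Griffiths positivity. We drop the restrictions on $g$ and $\mu$, enlarge the range, and strengthen the conclusion.

\begin{theorem}\label{t3}
Assume (\ref{lower}), and let $M<r+1$.
\begin{enumerate}
\item[(a)] If an admissible metric $g$ on $O_{P(E^*)}(1)$ and a Hermitian metric $\mu$ on $\det E^*$ satisfy
$$-(r+1)\theta(g)+q^*\Theta(\mu)\leq Mq^*\Omega,$$
then $E^*\otimes\det E$ is Nakano positive.
\item[(b)] If an admissible metric $g$ on $O_{P(E)}(1)\otimes p^*\det E$ and a Hermitian metric $\mu$ on $\det(E\otimes\det E^*)$ satisfy
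$$-(r+1)\theta(g)+p^*\Theta(\mu)\leq Mp^*\Omega,$$
then $E$ is Nakano positive.
\end{enumerate}
\end{theorem}

All of these Nakano statements are sharp. For every $r$ and $k$, each becomes false if equality is allowed in its bound on $M$ (Examples \ref{ex1} and \ref{ex2}).

Wu's method is to estimate from above the curvature of $L^2$-metrics on symmetric powers. We instead dualize $g$, so that $g$ and $h$ give two metrics on one tautological line bundle, both with curvature bounded below. In a suitable weighted geometric mean of the two, the curvature of $\det E$, for which no upper bound is assumed, occurs with exactly the coefficient that cancels the determinant twist in Berndtsson's theorem \cite{Ber}.

One may wonder whether a positively curved Finsler metric can always be replaced by a positively curved Hermitian one. The two notions were conjecturally equivalent, and they share many formal properties \cite{Wu3}. The main theorems of \cite{DX,OAI,LW} separate each of them from ampleness, but to our knowledge they have not been separated from each other. Our last theorem does this. It concerns explicit rank two bundles $E_{s,m}$ on $\PP^1\times\PP^1$, defined in (\ref{Esm}).

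\begin{theorem}\label{t4}
There are constants $s_0>0$ and $C>1$ such that, for $0<s\leq s_0$ and integers $m\geq3$, the bundle $E_{s,m}$ is ample and has the following properties.
\begin{enumerate}
\item[(a)] It is Kobayashi positive if $ms>C$. It has no strongly pseudoconvex Finsler metric of semipositive Kobayashi curvature if $ms<1/C$.
\item[(b)] It is Griffiths positive if $ms^2>C$. It has no smooth Griffiths semipositive Hermitian metric if $ms^2<1/C$.
\end{enumerate}
In particular, for large $m$ and $s=m^{-2/3}$, the bundle $E_{s,m}$ is Kobayashi positive and is not Griffiths semipositive.
\end{theorem}

The idea of obstructing positivity by an integral inequality near a split bundle is due to Du and Xie \cite{DX}, and it was extended to convex norms in \cite{LW}. Pull-backs by power maps of $\PP^1\times\PP^1$ are used in \cite{OAI}. The new point in Theorem \ref{t4} is the exact order of the obstruction, which is linear in the deformation parameter for norms and quadratic for Hermitian metrics.

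The same bundles show that Kobayashi positivity can fail for any $M>4r-3$ in Theorem \ref{t1}, and for any $M>r+4$ in Theorem \ref{t2} (Example \ref{ex3}). We do not determine the exact thresholds for Kobayashi positivity. Nor do we know whether $E^*\otimes\det E$ must be Griffiths positive in Theorem \ref{t1} when $2\leq M\leq r$.

Section \ref{prelim} collects the tools. Theorems \ref{t1}--\ref{t4} are proved in Sections \ref{s1}--\ref{s4}, in that order, and Section \ref{examples} contains the examples.

\section{Preliminaries}\label{prelim}

We put $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and normalize curvature forms $\Theta$ so that their traces represent $c_1$. From now on, a form on the base and its pull-back to a bundle are denoted by the same letter. In this section $W\to X$ is a holomorphic vector bundle, $\alpha$ is a smooth real $(1,1)$-form on $X$, not necessarily closed, and $\Omega$ is a Hermitian metric on $X$. We often use the standard inequality
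\begin{equation}\label{sum}
dd^c\log\sum_je^{u_j}\geq\sum_j\lambda_j\,dd^cu_j,\qquad\lambda_j=\frac{e^{u_j}}{\sum_ie^{u_i}},
\end{equation}
for smooth real functions $u_j$.

\subsection{Finsler metrics}\label{finsler}

A continuous Finsler metric on $W$ is a continuous function $G$, positive off the zero section, with $G(\lambda v)=|\lambda|^2G(v)$. It corresponds to a metric on $O_{P(W)}(1)$ with curvature current $dd^c\log G$. We call $G$ smooth if it is smooth off the zero section, and strongly pseudoconvex if moreover $dd^c\log G$ is positive on the fibers of $P(W)$. In that case the Kobayashi curvature at $[v]\in P(W_z)$ is given by
\begin{equation}\label{kob}
-\theta(G)(\eta,\bar\eta)=\min_{\tilde\eta}\,(dd^c\log G)(\tilde\eta,\bar{\tilde\eta}),
\end{equation}
where $\tilde\eta$ runs over the lifts of $\eta\in T^{1,0}_zX$ to $[v]$; see \cite[Section 2.1]{Wu2}. The minimizer is the lift orthogonal to the fiber, so it is linear in $\eta$.

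By (\ref{kob}), the inequalities $-\theta(G)\geq\alpha$ and $dd^c\log G\geq\alpha$ are equivalent. Tensoring with a Hermitian line bundle adds its curvature to $\theta(G)$. If $G$ is Hermitian, then $\theta(G)=G(\Theta v,v)/G(v,v)$.

We write
$$W\succeq\alpha$$
if the \emph{dual} bundle $W^*$ has a continuous Finsler metric $G$ with $dd^c\log G\geq\alpha$ as currents. Then $W\otimes L\succeq\alpha+\Theta(L)$ for every Hermitian line bundle $L$. Taking geometric means of metrics, we also get
\begin{equation}\label{mean}
W\succeq\alpha_0\ \text{ and }\ W\succeq\alpha_1\quad\Longrightarrow\quad W\succeq(1-t)\alpha_0+t\alpha_1\quad(0\leq t\leq1).
\end{equation}

\begin{lemma}\label{smooth}
If $W\succeq\alpha$ and $\varepsilon>0$, then $W^*$ has a strongly pseudoconvex Finsler metric $G$ with $dd^c\log G>\alpha-\varepsilon\Omega$ on $P(W^*)$. In particular, $W$ is ample if $\alpha>0$.
\end{lemma}

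\begin{proof}
Let $G_0$ be the given continuous metric and $G_1$ a Hermitian metric on $W^*$. For large $C$ the form $\kappa=dd^c\log G_1-\alpha+C\Omega$ is positive on $P(W^*)$. Choose $0<\delta<1$ with $\delta C\leq\varepsilon$. Then
$$dd^c\log(G_0^{1-\delta}G_1^\delta)\geq\alpha-\varepsilon\Omega+\delta\kappa.$$
Richberg's theorem \cite{Ric,Dem92} says that on a compact complex manifold, a continuous function $u$ with $dd^cu\geq\gamma$, for a continuous form $\gamma$, is a uniform limit of smooth functions satisfying this inequality up to any prescribed positive form. Apply it to $u=(1-\delta)\log(G_0/G_1)$ with error $\delta\kappa/2$.
\end{proof}

The dual of a Finsler metric $G$ on $W$ is $G^*(\xi)=\max_{v\neq0}|\xi(v)|^2/G(v)$. It is continuous, and $\sqrt{G^*}$ is a norm on each fiber of $W^*$. The next lemma is a twisted form of a known argument; compare \cite{Dem99,Wu1}.

\begin{lemma}\label{dual}
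If $G$ is a strongly pseudoconvex Finsler metric on $W$ with $\theta(G)\geq\alpha$, then $dd^c\log G^*\geq\alpha$. Hence $W\succeq\alpha$.
\end{lemma}

\begin{proof}
Let $0\neq\xi_0\in W^*_{z_0}$, and let $v_0$ attain the maximum defining $G^*(\xi_0)$. Extend $v_0$ to a local holomorphic section $v$ such that the differential of $[v]$ at $z_0$ is the minimizing lift in (\ref{kob}). Then $dd^c\log G(v)\leq-\alpha$ at $z_0$. The function
$$(z,\xi)\longmapsto\log|\xi(v(z))|^2-\log G(v(z))$$
is smooth near $(z_0,\xi_0)$ and touches $\log G^*$ from below at that point, where its $dd^c$ is at least $\alpha$.

Such a support function exists at every point. By the maximum principle on discs, $\log G^*-\psi$ is therefore plurisubharmonic for every local smooth function $\psi$ on $X$ with $dd^c\psi<\alpha$. On small balls $dd^c\psi$ can be taken arbitrarily close to $\alpha$, and the lemma follows.
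\end{proof}

\subsection{Convexity}

A Finsler metric $G$ is convex if $\sqrt G$ is a norm on each fiber. It is strongly convex if it is smooth and its real Hessian along the fibers is positive definite off the zero section. This implies strong pseudoconvexity. We use the following duality theorem, which goes back to Sommese (see \cite[Section 2]{Dem99} and \cite[proof of Theorem 1]{Wu1}): \emph{if $G$ is a strongly convex Finsler metric on $W^*$ with $\theta(G)<0$, then $G^*$ is a convex, strongly pseudoconvex Finsler metric on $W$ with $\theta(G^*)>0$.}

The two lemmas below are in substance due to Wu \cite[Lemma 13]{Wu3} and to Liu and Wan \cite[Section 3]{LW}, respectively. We include proofs. The gluing in the first one is Demailly's \cite{Dem92}.

\begin{lemma}\label{convex}
If $W^*$ has a continuous convex Finsler metric $F^2$ with $dd^c\log F\geq\Omega$, then $W$ is Kobayashi positive.
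\end{lemma}

\begin{proof}
Cover $X$ by finitely many trivializing charts, each carrying a form with constant coefficients that lies between $\Omega/2$ and $\Omega$. Choose smooth real functions $\chi_j$, compactly supported in these charts, with $\sum\chi_j^2=1$. Near the support of $\chi_j$, let $F_j(z,\xi)$ be the average of $F(z+w,A\xi)$ against a smooth probability density in $(w,A)$, concentrated near $w=0$ and $A=\mathrm{Id}$. Then $F_j$ is smooth off the zero section and is a norm on each fiber. Averages of log-plurisubharmonic functions are log-plurisubharmonic, so $dd^c\log F_j\geq\Omega/2$.

Given $\nu\geq1$, concentrate the densities so much that $1/2\leq(F_j/F)^\nu\leq2$, and put
$$\tilde F=\Big(\sum_j\chi_j^2F_j^\nu\Big)^{1/\nu}.$$
This is a smooth family of norms. To bound $dd^c\log\tilde F$ from below at a point, we may discard the terms vanishing there, since this gives a lower support function. In (\ref{sum}) the remaining weights satisfy $\lambda_j\leq4\chi_j^2$, and the forms $\chi_j^2\,dd^c\log\chi_j^2$ are bounded. Hence $dd^c\log\tilde F\geq(1/2-C/\nu)\Omega$, with $C$ independent of $\nu$.

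Fix $\nu>2C$ and a Hermitian metric $H$ on $W^*$. For small $\delta>0$, the metric $\tilde F^2+\delta H$ is strongly convex, and by (\ref{sum}) its Kobayashi curvature is negative. The duality theorem finishes the proof.
\end{proof}

\begin{lemma}\label{endpoint}
If $W$ is ample and has a strongly pseudoconvex Finsler metric $G$ with $\theta(G)\geq0$, then $W$ is Kobayashi positive.
\end{lemma}

\begin{proof}
Let $N=\sqrt{G^*}$, so that $dd^c\log N\geq0$ by Lemma \ref{dual}. By ampleness, $W^*$ has a smooth Finsler metric $N_1^2$ with $dd^c\log N_1\geq c\Omega$ for some $c>0$. Then $F=N^{1-t}N_1^t$ satisfies $dd^c\log F\geq tc\Omega$. By Lemma \ref{convex}, it is enough to show that $F$ is convex on all fibers for some $t\in(0,1)$.

Fix dual Hermitian norms $|\cdot|$ on $W$ and $W^*$. The sets $K_z=\{G\leq1\}\subset W_z$ form a compact smooth family of smoothly bounded domains. So there is $\rho>0$ such that every boundary point of every $K_z$ lies in a closed ball of radius $\rho$ contained in $K_z$. As $N$ is the support function of $K_z$, the difference $N-\rho|\cdot|$ is the support function of the set of centers of these balls. It is therefore convex.

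On a given fiber we may assume that $N$ is smooth: average it over unitary maps near the identity, and pass to the limit at the end. The real Hessians satisfy
$$\frac{\nabla^2F}{F}=(1-t)\frac{\nabla^2N}{N}+t\frac{\nabla^2N_1}{N_1}-t(1-t)\Big(\frac{dN}{N}-\frac{dN_1}{N_1}\Big)^2.$$
At a point of the unit sphere, the radial vector lies in the kernel of every term. On its orthogonal complement, $\nabla^2N\geq\rho\,\mathrm{Id}$. The last two terms are $O(t)$ uniformly, because $|dN|$ is at most the maximum of $N$ on the sphere. Thus $\nabla^2F\geq0$ for a small $t$ independent of the fiber.
\end{proof}

\subsection{Berndtsson's theorem}

Let $Y\to B$ be a proper holomorphic submersion with $Y$ K\"ahler, and let $L\to Y$ be a line bundle with a smooth semipositively curved metric. Berndtsson \cite[Theorem 1.2]{Ber} proved that the $L^2$-metric on the direct image of $K_{Y/B}\otimes L$ is Nakano semipositive. We need three consequences.

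\begin{lemma}\label{bern}
Let $W$ have rank $l\geq1$, and let $G$ be a strongly pseudoconvex Finsler metric on $W^*$ with $dd^c\log G\geq\alpha$. Then $\det W$ has a metric of curvature at least $l\alpha$, and $W\otimes\det W$ has a Hermitian metric of curvature at least $(l+1)\alpha\otimes\mathrm{Id}$ in the sense of Nakano.
\end{lemma}

\begin{proof}
The case $l=1$ is trivial. In general, for $j=0,1$, the direct image of $K_{P(W^*)/X}\otimes O(l+j)$ is $S^jW\otimes\det W$. Let $H$ be the $L^2$-metric that $G$ induces on it. On a small ball in $X$, take $\psi$ with $dd^c\psi\leq\alpha$. Over this ball $P(W^*)$ is K\"ahler, and $e^{-\psi}G$ defines a semipositively curved metric on $O(1)$. The associated $L^2$-metric is $e^{(l+j)\psi}H$, so $\Theta(H)\geq(l+j)\,dd^c\psi\otimes\mathrm{Id}$ in the sense of Nakano. At any given point, $dd^c\psi$ can be chosen arbitrarily close to $\alpha$.
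\end{proof}

The second consequence is a reformulation of the known fact that $W$ is Nakano positive when $S^{r+1}W\otimes\det W^*$ is ample; see \cite{Ber} and \cite[Theorem 1.1]{LSY}.

\begin{lemma}\label{nakano}
Let $W$ have rank $r$, and let $\Delta$ be the curvature of any Hermitian metric on $\det W$. If $W\succeq\alpha$ and $(r+1)\alpha>\Delta$, then $W$ is Nakano positive.
\end{lemma}

\begin{proof}
By Lemmas \ref{smooth} and \ref{bern}, the bundle $W=(W\otimes\det W)\otimes\det W^*$ has a Hermitian metric whose curvature is at least $((r+1)(\alpha-\varepsilon\Omega)-\Delta)\otimes\mathrm{Id}$ in the sense of Nakano. This is positive for small $\varepsilon$.
\end{proof}

The third one carries the bound (\ref{lower}) from $P(E^*)$ to $P(E)$.

\begin{lemma}\label{wedge}
Assume (\ref{lower}). Then $E\succeq\Omega$, the line bundle $\det E$ has a metric of curvature at least $r\Omega$, and $E^*\otimes\det E\succeq(r-1)\Omega$.
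\end{lemma}

\begin{proof}
The Finsler metric $G$ on $E^*$ corresponding to $h$ satisfies $dd^c\log G\geq\Omega$. This is the first claim, and Lemma \ref{bern} gives the second.

On $P(E)$ consider the bundle $Q=p^*E/O_{P(E)}(-1)$, of rank $r-1$. The inclusion $Q^*\subset p^*E^*$ induces a holomorphic map $P(Q^*)\to P(E^*)$ over $X$, which embeds each fiber of $P(Q^*)\to P(E)$. Hence $G$ restricts to a strongly pseudoconvex metric on $Q^*$ that still satisfies $dd^c\log G\geq\Omega$. Apply Lemma \ref{bern} over the base $P(E)$, with $\alpha=p^*\Omega$. It gives a metric of curvature at least $(r-1)\Omega$ on
$$\det Q=O_{P(E)}(1)\otimes p^*\det E=O_{P(E\otimes\det E^*)}(1),$$
which is the third claim.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s1}

By Lemma \ref{wedge}, we can fix a metric on $\det E$ whose curvature $D$ satisfies $D\geq r\Omega$. Put $W=E^*\otimes(\det E)^k$. The induced metric on $\det W$ has curvature $\Delta=(kr-1)D$.

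The metric $g$ is a Finsler metric on $E^*$ with $\theta(g)\geq-M\Omega$. It induces a strongly pseudoconvex Finsler metric on $W$ with
\begin{equation}\label{twist}
\theta\geq kD-M\Omega.
\end{equation}
Lemmas \ref{dual} and \ref{wedge} give, respectively,
$$W\succeq kD-M\Omega,\qquad W\succeq(k-1)D+(r-1)\Omega.$$
We combine these by (\ref{mean}), with weights $(r-k)/(r+1)$ and $(k+1)/(r+1)$. Since $(r-k)k+(k+1)(k-1)=kr-1$, we obtain $W\succeq\alpha$ with
$$(r+1)\alpha=\Delta+\big[(k+1)(r-1)-(r-k)M\big]\Omega.$$
Under the hypothesis of (a) the bracket is positive, and Lemma \ref{nakano} shows that $W$ is Nakano positive.

For (b), take $k=1$. If $M\leq r$, then $\theta\geq0$ in (\ref{twist}). The bundle $W$ is ample by Lemmas \ref{wedge} and \ref{smooth}, so it is Kobayashi positive by Lemma \ref{endpoint}. \qed

\section{Proof of Theorem \ref{t2}}\label{s2}

Choose $D\geq r\Omega$ as in Section \ref{s1}. This time $g$ is a Finsler metric on $E\otimes\det E^*$, and it induces one on $E$ with $\theta\geq D-M\Omega$. If $M\leq r$, this curvature is semipositive, and (b) follows from Lemma \ref{endpoint}.

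By Lemma \ref{dual} we have $E\succeq D-M\Omega$, and we also have $E\succeq\Omega$. With weights $1/(r+1)$ and $r/(r+1)$ in (\ref{mean}), we get $E\succeq\alpha$, where
$$(r+1)\alpha=D+(r-M)\Omega.$$
If $M<r$, Lemma \ref{nakano} applies with $\Delta=D$ and proves (a). \qed

\section{Proof of Theorem \ref{t3}}\label{s3}

For (a), give $\det E$ the metric dual to $\mu$, with curvature $D=-\Theta(\mu)$. The hypothesis reads $(r+1)\theta(g)\geq-D-M\Omega$. For $W=E^*\otimes\det E$, Lemmas \ref{dual} and \ref{wedge} yield
$$W\succeq\frac{rD-M\Omega}{r+1},\qquad W\succeq(r-1)\Omega.$$
With weights $(r-1)/r$ and $1/r$ we get $W\succeq\alpha$, where
$$(r+1)\alpha=(r-1)D+\frac{r-1}{r}(r+1-M)\Omega.$$
Since $(r-1)D$ is the curvature of a metric on $\det W$, Lemma \ref{nakano} applies.

For (b), note that $\det(E\otimes\det E^*)=(\det E)^{1-r}$. So $\mu$ is induced by a metric on $\det E$, whose curvature $D$ satisfies $\Theta(\mu)=-(r-1)D$. The hypothesis reads $(r+1)\theta(g)\geq-(r-1)D-M\Omega$. After tensoring with $\det E$, Lemma \ref{dual} gives
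$$E\succeq\frac{2D-M\Omega}{r+1}.$$
Taking the mean with $E\succeq\Omega$, with equal weights, we get $E\succeq\alpha$ where $(r+1)\alpha=D+\frac12(r+1-M)\Omega$. Lemma \ref{nakano} applies once more. \qed

\section{Proof of Theorem \ref{t4}}\label{s4}

Let $X=\PP^1\times\PP^1$, with homogeneous coordinates $x=(x_0,x_1)$ and $y=(y_0,y_1)$. Put $\omega_1=dd^c\log|x|^2$, $\omega_2=dd^c\log|y|^2$ and $\omega=\omega_1+\omega_2$. To $s\geq0$ and $v=(a,b)\in\CC^2\oplus\CC^2$ we attach the binary cubics
\begin{align*}
\Phi_v(x)&=a_0x_0^3+sb_0x_0^2x_1+sb_1x_0x_1^2+a_1x_1^3,\\
\Psi_v(y)&=b_0y_0^3+sa_0y_0^2y_1+sa_1y_0y_1^2+b_1y_1^3.
\end{align*}
Let $V_s$ be the kernel of the map
$$O^{\oplus4}\to O(3,0)\oplus O(0,3),\qquad v\mapsto(\Phi_v(x),\Psi_v(y)).$$
This map is onto for $s=0$, hence for $0\leq s\leq s_0$ if $s_0<1$ is small. So the $V_s$ form a smooth family of holomorphic subbundles of rank two in $X\times\CC^4$, with $\det V_s=O(-3,-3)$. Let $f_m:X\to X$ raise all four coordinates to the $m$-th power, and define
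\begin{equation}\label{Esm}
E_{s,m}=f_m^*V_s^*\otimes O(-1,-1).
\end{equation}
Below, $c$ and $C$ denote positive constants independent of $s$, $m$ and the metrics under consideration. We shrink $s_0$ when necessary.

We begin with the construction of metrics.

\begin{lemma}\label{two}
For $0<s\leq s_0$, the bundle $V_s$ has Hermitian metrics $H_1,H_2$ with
$$dd^c\log H_1\geq\omega_1,\qquad dd^c\log H_2\geq\omega_2,\qquad cs^2\leq H_1/H_2\leq(cs^2)^{-1}.$$
\end{lemma}

\begin{proof}
If $v$ lies in the fiber of $V_s$ over $([x],[y])$, then $\Phi_v$ vanishes at $x$. Hence
$$\Phi_v(T)=(x_1T_0-x_0T_1)\,S(T)$$
for a binary quadratic form $S$. This form is holomorphic in $(x,v)$, linear in $v$, and homogeneous of degree $-1$ in $x$. It is nonzero for $v\neq0$, because $s\neq0$. Let $\|\cdot\|$ be the Euclidean norm of the coefficients, and put $H_1(v)=|x|^2\|S\|^2$. This is a Hermitian metric, and
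$$dd^c\log H_1=\omega_1+dd^c\log\|S\|^2\geq\omega_1.$$
By compactness of unit spheres, the norm of the product of a linear and a quadratic form is comparable to the product of their norms. So $H_1(v)$ is comparable, with absolute constants, to $\|\Phi_v\|^2=|a|^2+s^2|b|^2$. In the same way $\Psi_v$ gives a metric $H_2$ comparable to $s^2|a|^2+|b|^2$.
\end{proof}

From $H_1$ and $H_2$ we form three strongly pseudoconvex Finsler metrics $G$ on $V_s$. By Lemma \ref{two} and (\ref{sum}), they satisfy $dd^c\log G\geq\varepsilon\omega$ with the following values of $\varepsilon$:
$$
\begin{array}{lll}
G=\sqrt{H_1H_2},&\varepsilon=1/2;&\\[3pt]
G=(\sqrt{H_1}+\sqrt{H_2})^2,\quad&\varepsilon=cs&\text{($G$ is convex)};\\[3pt]
G=H_1+H_2,&\varepsilon=cs^2&\text{($G$ is Hermitian)}.
\end{array}
$$
Indeed, both weights in (\ref{sum}) are at least $cs$ in the second case, and at least $cs^2$ in the third.

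Since $f_m^*\omega$ is cohomologous to $m\omega$, the line bundle $O(1,1)$ has a metric of curvature $\omega+\varepsilon(f_m^*\omega-m\omega)$. Together with $f_m^*G$, it defines a metric $\tilde G$ on $E_{s,m}^*=f_m^*V_s\otimes O(1,1)$ with
$$dd^c\log\tilde G\geq(\varepsilon m-1)\omega.$$
The first choice of $G$ shows that $E_{s,m}$ is ample for $m\geq3$. The second, with Lemma \ref{convex}, shows that it is Kobayashi positive when $cms>1$. The third shows that it is Griffiths positive when $cms^2>1$.

It remains to see that the orders $s$ and $s^2$ cannot be improved.

\begin{lemma}\label{obstruction}
Let $0<s\leq s_0$ and $\varepsilon>0$. Suppose that $G$ is a continuous convex Finsler metric on $f_m^*V_s$ with $dd^c\log G\geq\varepsilon f_m^*\omega$. Then $\varepsilon\leq Cs$. If $G$ is a smooth Hermitian metric, then $\varepsilon\leq Cs^2$.
\end{lemma}

\begin{proof}
The fiber of $V_0$ is the orthogonal sum of a line in $\CC^2\oplus0$ depending only on $[x]$ and a line in $0\oplus\CC^2$ depending only on $[y]$. Let $e_1(x)$ and $e_2(y)$ be unit vectors on these lines. Their phases will play no role. Let $\sigma_1,\sigma_2$ be their orthogonal projections to $V_s$, for the Euclidean norm $|\cdot|$ of $\CC^4$.

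The projections onto $V_s$ and $V_0$ differ by $O(s)$ in $C^1(X)$. Thus $|\sigma_i-e_i|\leq Cs$, and $\sigma_1,\sigma_2$ is an almost orthonormal basis. Consequently every norm $N$ on a fiber of $V_s$ satisfies
\begin{equation}\label{basis}
N(v)\leq2|v|\big(N(\sigma_1)+N(\sigma_2)\big).
\end{equation}
On a line $\PP^1\times\{[y]\}$ we take $e_2$ constant. Then $\sigma_2$ is a global smooth section of $V_s$ over that line, and along it
\begin{equation}\label{dbar}
|\bar\partial\sigma_2|\leq Cs,
\end{equation}
where forms are measured with $\omega_1$. The same holds for $\sigma_1$ on the lines of the other ruling.

\emph{The Hermitian case.} Pull the $\sigma_i$ back by $f_m$, keeping their names, and put $\tau=G(\sigma_1)+G(\sigma_2)$. This is a positive continuous function on $X$. For a smooth section $\sigma$ of a Hermitian holomorphic bundle over a compact curve, the Bochner--Kodaira identity reads
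$$2\pi\int G(\Theta\sigma,\sigma)=\|\nabla^{1,0}\sigma\|_G^2-\|\bar\partial\sigma\|_G^2.$$
We apply it to $\sigma_2$ on $\PP^1\times\{[y]\}$, where $G(\Theta\sigma_2,\sigma_2)\leq-\varepsilon G(\sigma_2)f_m^*\omega_1$. By (\ref{basis}) and (\ref{dbar}), the $(1,1)$-form whose integral is $\|\bar\partial\sigma_2\|_G^2$ is at most $Cs^2\tau f_m^*\omega_1$. Therefore
$$\varepsilon\int_{\PP^1\times\{[y]\}}G(\sigma_2)\,f_m^*\omega_1\leq Cs^2\int_{\PP^1\times\{[y]\}}\tau\,f_m^*\omega_1.$$
Integrate in $y$ against $f_m^*\omega_2$, and add the corresponding inequality for $\sigma_1$. The result is
$$\varepsilon\int_X\tau\,f_m^*(\omega_1\wedge\omega_2)\leq2Cs^2\int_X\tau\,f_m^*(\omega_1\wedge\omega_2),$$
so $\varepsilon\leq2Cs^2$.

\emph{The convex case.} For $v\in(V_s)_z$ put $N(v)=\max_{f_m(z')=z}\sqrt{G(z',v)}$. This is a continuous family of norms on $V_s$. It satisfies $dd^c\log N^2\geq\varepsilon\omega$ away from the branch locus, and hence everywhere, by removal of singularities. Now put $\tau=N(\sigma_1)+N(\sigma_2)$.

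Fix unit vectors $x,y$ and a unit vector $x^\perp$ orthogonal to $x$. Let $A_s(\zeta)$ be the $2\times4$ matrix of the map $v\mapsto(\Phi_v(x+\zeta x^\perp),\Psi_v(y))$, and let $J$ be the adjoint of $A_0(0)$. The matrix $A_0(0)J$ is diagonal, with entries at least $1/4$. Hence there is $\rho>0$, independent of $x,y,s$, such that $A_s(\zeta)J$ has a uniformly bounded inverse for $|\zeta|\leq2\rho$. Then
$$u=e_2-J(A_sJ)^{-1}A_se_2$$
is a holomorphic section of $V_s$ over this disc. Since $A_0(\zeta)e_2=0$ for all $\zeta$, we have $|u-\sigma_2|\leq Cs$. By (\ref{basis}), $|N(u)-N(\sigma_2)|\leq Cs\tau$.

The function $N(u)(1+|\zeta|^2)^{-\varepsilon/2}$ is subharmonic. With $\Lambda=(1+\rho^2)^{\varepsilon/2}$, the mean value inequality gives
$$\Lambda\big(N(\sigma_2)-Cs\tau\big)\big|_{\zeta=0}\leq\frac1{2\pi}\int_0^{2\pi}\big(N(\sigma_2)+Cs\tau\big)\big|_{\zeta=\rho e^{it}}\,dt.$$
By unitary invariance, averaging a function on $\PP^1$ over circles of a fixed radius preserves its integral against $\omega_1$. We integrate over $X$ against $\omega_1\wedge\omega_2$, add the corresponding inequality for $\sigma_1$, and divide by the integral of $\tau$. This gives $\Lambda(1-2Cs)\leq1+2Cs$. For small $s_0$, taking logarithms yields $\varepsilon=O(s)$.
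\end{proof}

The line bundle $O(1,1)$ has a metric of curvature $f_m^*\omega/m$. Dividing by it turns a metric on $E_{s,m}^*$ with plurisubharmonic logarithm into a metric $G$ on $f_m^*V_s$ with $dd^c\log G\geq f_m^*\omega/m$. Lemma \ref{obstruction}, with $\varepsilon=1/m$, now shows that
\begin{equation}\label{nonorm}
\begin{gathered}
\text{if $ms<1/C$, then $E_{s,m}^*$ has no continuous convex}\\
\text{Finsler metric with plurisubharmonic logarithm.}
\end{gathered}
\end{equation}
By Lemma \ref{dual}, this completes the proof of (a). Similarly, the dual of a smooth Griffiths semipositive metric on $E_{s,m}$ forces $1/m\leq Cs^2$, which completes the proof of (b). \qed

\section{Examples}\label{examples}

In the first two examples $X=\PP^r$, and $\omega$ is the Fubini--Study form in $c_1(O(1))$. The quotient bundle $Q=O^{\oplus(r+1)}/O(-1)$ has Griffiths semipositive curvature with trace $\omega$, so its natural metric satisfies $0\leq\theta\leq\omega$.

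\begin{example}\label{ex1}
We show that Theorems \ref{t2}(a) and \ref{t3} are sharp. Let $E=T\PP^r=Q\otimes O(1)$ and $\Omega=\omega$, and let $h,g,\mu$ be induced by the natural metric of $E$. We have $\omega\leq\theta\leq2\omega$ on $E$, so (\ref{lower}) holds. The curvature of $\det E$ is $(r+1)\omega$. Hence $-\theta\leq2\omega$ on $E^*$, and $-\theta\leq r\omega$ on $E\otimes\det E^*$.

Thus the inequality in Theorem \ref{t2} holds with $M=r$. Both inequalities in Theorem \ref{t3} hold with $M=r+1$, since
$$2(r+1)-(r+1)=r(r+1)-(r-1)(r+1)=r+1.$$
On the other hand,
$$H^1(X,K_X\otimes E^*\otimes\det E)=H^1(X,T^*X)\neq0,$$
and $H^{r-1}(X,K_X\otimes E)$ is Serre dual to this group. By Nakano's vanishing theorem, neither $E$ nor $E^*\otimes\det E$ is Nakano positive.
\end{example}

\begin{example}\label{ex2}
We show that Theorem \ref{t1}(a) is sharp for each $1\leq k<r$. Put $a=r-k$ and $d=kr-1$. Let $f=[x_0^d:\dots:x_r^d]$, $E=f^*Q\otimes O(a)$ and $\Omega=a\omega$. The natural metric of $E$ satisfies $a\omega\leq\theta\leq a\omega+f^*\omega$, and it provides $h$. Since $f^*\omega$ is cohomologous to $d\omega$, a conformal multiple of this metric satisfies $\theta\leq(a+d)\omega$. That multiple provides $g$, with
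$$M=\frac{a+d}{a}=\frac{(k+1)(r-1)}{r-k}.$$
The bundle $K_X\otimes E^*\otimes(\det E)^k=f^*Q^*\otimes O(rd-r-1)$ is the kernel of the surjection
$$(x_0^d,\dots,x_r^d):O(rd-r-1)^{\oplus(r+1)}\to O\big((r+1)(d-1)\big).$$
The section $(x_0\cdots x_r)^{d-1}$ is not the image of a global section, so the kernel has nonzero $H^1$. Hence $E^*\otimes(\det E)^k$ is not Nakano positive.
\end{example}

\begin{example}\label{ex3}
Finally we bound the range in which Kobayashi positivity can hold, using the notation of Section \ref{s4}. The metrics $H_1^tH_2^{1-t}$, after pull-back and a conformal change, give
\begin{equation}\label{below}
E_{s,m}\succeq m\big(t\omega_1+(1-t)\omega_2\big)-\omega\qquad(0\leq t\leq1).
\end{equation}
The Hermitian metric dual to $H_1$ has $\theta\geq\omega_1$. As the rank is two, it also has $\theta\leq\operatorname{tr}\Theta-\omega_1$, and this form is cohomologous to $2\omega_1+3\omega_2$. So $E_{s,m}$ has a Hermitian metric with
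\begin{equation}\label{above}
\theta\leq m(2\omega_1+3\omega_2).
\end{equation}
Neither bound depends on $s$. For each $m$ we take $s$ so small that (\ref{nonorm}) applies. Let $l$ be a large integer.

For Theorem \ref{t1}, take $L=O(2l,3l)$, $\Omega=l(2\omega_1+3\omega_2)$, $m=5(r-1)l+3$, and
$$E=(E_{s,m}\otimes L^{2-r})\oplus L^{\oplus(r-2)}.$$
Using (\ref{below}) with $t=2/5$ and adding the metrics of the summands, we get $E\succeq\Omega$. By (\ref{above}), $E$ has a Hermitian metric with $\theta\leq(4r-3+3/l)\Omega$, and its dual provides $g$. The bundle $E^*\otimes\det E$ has $E_{s,m}$ as a direct summand.

For Theorem \ref{t2}, take $L=O(l,l)$, $\Omega=l\omega$, $m=2l+2$, and $E=E_{s,m}\oplus L^{\oplus(r-2)}$. Now (\ref{below}) with $t=1/2$ gives $E\succeq\Omega$. Since $\det E_{s,m}=O(3m-2,3m-2)$, it follows from (\ref{above}) that
$$E^*\otimes\det E=(E_{s,m}\otimes L^{r-2})\oplus(\det E_{s,m}\otimes L^{r-3})^{\oplus(r-2)}$$
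has a Hermitian metric with $\theta\leq(r+4+6/l)\Omega$. Its dual provides $g$.

In both cases Lemma \ref{smooth} supplies $h$, once $\Omega$ is multiplied by a constant slightly less than $1$. A bundle with $E_{s,m}$ as a direct summand is not Kobayashi positive, for otherwise the dual metric of Lemma \ref{dual}, restricted to $E_{s,m}^*$, would contradict (\ref{nonorm}). Letting $l$ grow, we conclude that Theorem \ref{t1}(b) fails for every $M>4r-3$, and that Theorem \ref{t2}(b) fails for every $M>r+4$.
\end{example}

\end{document}
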